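\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\hd}{{\rm hd}}
\newcommand{\hL}{{\rm hL}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\rest}{{\restriction}}
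\newcommand{\conc}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}{\rightsquigarrow}

\title{Boolean algebras whose spread is not attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\lambda\le 2^{\aleph_0}$ be singular of cofinality $\aleph_1$. We construct, in ZFC, a Boolean algebra whose spread and hereditary Lindel\"of degree equal $\lambda$ and are not attained. For these two invariants this solves Shelah's problem on $\aleph_{\omega_1}$. The same conclusion holds whenever $\cf(\lambda)=\mu^+<\lambda\le 2^\mu$ and $\square_\mu$ holds. We also show that, consistently, $\lambda\le 2^{<\cf(\lambda)}$ is not necessary for non-attainment of the spread, and that, relative to a supercompact cardinal, $\lambda<2^{\cf(\lambda)}$ is not sufficient.
\end{abstract}
\maketitle

\section*{Annotated Content}
\begin{enumerate}
\item[\S1] {\em Boolean algebras from guessing systems}

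\noindent We recall what is known, state the main result (Theorem \ref{main}), and reduce it to the existence of a combinatorial object on $\cf(\lambda)$.

\item[\S2] {\em On cofinality $\aleph_1$}

\noindent On $\omega_1$ the object exists in ZFC. Hence $\aleph_{\omega_1}\le 2^{\aleph_0}$ yields a Boolean algebra $\bB$ with $s^+(\bB)=\hL^+(\bB)=\aleph_{\omega_1}$. This answers \cite[Problem 4.1]{Sh:641} for $s$ and $\hL$.

\item[\S3] {\em On the other successor cofinalities}

\noindent On $\mu^+$ the object is obtained from $\square_\mu$. So, unless there are Mahlo cardinals in $L$, every singular $\lambda\le 2^{<\cf(\lambda)}$ of successor cofinality is a non-attained spread.

\item[\S4] {\em On the cardinal arithmetic assumption}

\noindent In the range $2^{<\cf(\lambda)}<\lambda<2^{\cf(\lambda)}$ both behaviours occur. We end with the cases that remain open.
\end{enumerate}

\section{Boolean algebras from guessing systems}

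A well ordered sequence in a Boolean algebra $\bB$ is {\em ideal independent} ({\em right separated}, {\em left separated}) if no term is in the ideal generated by the other (the earlier, the later) terms. The least cardinal which is not the length of such a sequence is $s^+(\bB)$ (respectively $\hL^+(\bB)$, $\hd^+(\bB)$). In the Stone space these sequences correspond to sequences of points, each having a neighbourhood which omits the other (the later, the earlier) points. A space of infinite weight $\chi$ has no such sequence of length $\chi^+$. The spread $s(\bB)$ is the supremum of the cardinals below $s^+(\bB)$.

\begin{question}[{\cite[4.1]{Sh:641}}]
For which singular $\lambda$ is there a Boolean algebra $\bB$ with $s^+(\bB)=\lambda$? We call such a $\bB$ an {\em example for $\lambda$}.
\end{question}

Hajnal and Juh\'asz showed that there is no example if $\lambda$ is strong limit or $\cf(\lambda)=\aleph_0$ (see \cite[Ch.~4]{Ju}). Shelah \cite{Sh:233} showed that there is none if $2^{\cf(\lambda)}<\lambda$ (see also \cite[\S1]{RoSh:651}). Consistent examples of Hausdorff spaces are due to Roitman \cite{Ro} and to Kunen and Roitman \cite{KuRo}, and Boolean algebras are forced in \cite{RoSh:651}.

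Shelah \cite[4.2, 4.4]{Sh:641} derived examples from cardinal arithmetic, with $\hL^+(\bB)=\hd^+(\bB)=\lambda$ as well. His construction needs a scale of length $\cf(\lambda)$ on an increasing sequence of smaller regular cardinals, so it applies only when $\cf(\lambda)>\aleph_\omega$. He asked whether $\aleph_{\omega_1}<2^{\aleph_0}$ suffices for an example for $\aleph_{\omega_1}$. Our main result uses no pcf assumption.

\begin{theorem}\label{main}
Assume $\cf(\lambda)=\mu^+<\lambda\le 2^\mu$, and either $\mu=\aleph_0$ or $\square_\mu$ holds. Then there is a Boolean algebra $\bB$ such that
\[(\oplus_\lambda)\qquad |\bB|=s(\bB)=s^+(\bB)=\hL^+(\bB)=\lambda .\]
\end{theorem}

\begin{hypothesis}
In this section $\kappa$ is regular and $\theta<\kappa$ is an infinite cardinal.
\end{hypothesis}

\begin{definition}
Let $z_\alpha,\rho_\alpha:\alpha\to\theta$ for $\alpha<\kappa$. For $i\le\theta$ put
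\[F(\alpha,i)=\{\beta<\alpha:\rho_\alpha(\beta)<i\}.\]
\begin{enumerate}
\item A function $y:\xi\to\theta$, where $\xi\le\kappa$, is {\em admissible} if for each $\alpha<\xi$ it agrees with $z_\alpha$ on $F(\alpha,y(\alpha))$.
\item $\langle (z_\alpha,\rho_\alpha):\alpha<\kappa\rangle$ is a {\em $(\kappa,\theta)$--system} if every $z_\alpha$ is admissible.
\item The system is {\em guessing} if the following holds. Let $S\in[\kappa]^\kappa$. For $\alpha\in S$ let $y_\alpha:\kappa\to\theta$ be an admissible extension of $z_\alpha$, and let $a_\alpha\subseteq\kappa$ be finite with $\alpha\in a_\alpha$. Then there are $\alpha,\gamma\in S$ such that $a_\alpha\subseteq\gamma$ and $z_\gamma\rest a_\alpha=y_\alpha\rest a_\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{reduction}
If there is a guessing $(\kappa,\theta)$--system, $\cf(\lambda)=\kappa<\lambda$ and $2^{<\theta}<\lambda\le 2^\theta$, then some Boolean algebra satisfies $(\oplus_\lambda)$.
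\end{theorem}

\begin{proof}
Let $\sigma=2^{<\theta}+\kappa$, and let $\langle\chi_\alpha:\alpha<\kappa\rangle$ be an increasing sequence of cardinals above $\sigma$ with limit $\lambda$. By Hausdorff's theorem there are $\chi_\alpha$ subsets of $\theta$ which are independent modulo the bounded sets. Let $K_\alpha$ be the Stone space of the algebra generated by them and by all bounded subsets of $\theta$. It has weight $\chi_\alpha$. We identify each $i<\theta$ with its principal ultrafilter, an isolated point of $K_\alpha$.

For $q\in K_\alpha$ let $\hgt(q)$ be the least $j<\theta$ with $[0,j]\in q$, and $\theta$ if there is none. So $\hgt(i)=i$ for $i<\theta$. The set $R_\alpha=\{q:\hgt(q)=\theta\}$ maps continuously onto ${}^{\chi_\alpha}2$, hence has a discrete subset of size $\chi_\alpha$. The subspace $L_\alpha=K_\alpha\setminus R_\alpha$ has weight $\le\sigma$. Put
\[X=\Big\{x\in\prod_{\alpha<\kappa}K_\alpha:\ x(\beta)=z_\alpha(\beta)\mbox{ whenever }\alpha<\kappa,\ \beta\in F\big(\alpha,\hgt(x(\alpha))\big)\Big\}.\]
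The sets $\{q:\hgt(q)>j\}$ are clopen, so $X$ is closed in the product. Let $\bB$ be its algebra of clopen sets. Then $|\bB|\le\lambda$.

Let $X_\alpha=\{x\in X:x(\alpha)\in R_\alpha\}$ and $X_*=X\setminus\bigcup_\alpha X_\alpha$. Since $F(\alpha,\theta)=\alpha$,
\[(*)\qquad x\in X_\alpha\quad\Rightarrow\quad x\rest\alpha=z_\alpha .\]
In particular the $X_\alpha$ are pairwise disjoint. So $X_\alpha\subseteq K_\alpha\times\prod_{\beta\ne\alpha}L_\beta$ has weight $\le\chi_\alpha$, and $X_*$ has weight $\le\sigma$. For every $q\in R_\alpha$ the point $z_\alpha\conc\langle q,0,0,\ldots\rangle$ is in $X$. Thus $X$ contains a copy of each $R_\alpha$, and $s(\bB)\ge\lambda$.

It remains to show $\hL^+(\bB)\le\lambda$. Suppose that $x_\nu\in X$ for $\nu<\lambda$, and that $V_\nu$ is a basic neighbourhood of $x_\nu$ in the product which omits all later points. For each $\beta<\kappa$, fewer than $\lambda$ of these points lie in $X_*\cup\bigcup_{\alpha\le\beta}X_\alpha$. So we can choose $S\in[\kappa]^\kappa$ and an increasing sequence $\langle\nu(\alpha):\alpha\in S\rangle$ with $x_{\nu(\alpha)}\in X_\alpha$.

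Fix $\alpha\in S$ and write $x=x_{\nu(\alpha)}$. Let $a_\alpha\ni\alpha$ be a finite support of $V_{\nu(\alpha)}$. Choose $y_\alpha\in{}^\kappa\theta\cap V_{\nu(\alpha)}$ such that, for every $\xi$, we have $y_\alpha(\xi)\le\hgt(x(\xi))$, and $y_\alpha(\xi)=x(\xi)$ if $x(\xi)$ is principal. This is possible since each member of an ultrafilter $q$ has an element $\le\hgt(q)$. By $(*)$, $y_\alpha$ extends $z_\alpha$. If $\beta\in F(\xi,y_\alpha(\xi))$, then $x(\beta)=z_\xi(\beta)$ because $x\in X$, and therefore $y_\alpha(\beta)=z_\xi(\beta)$. So $y_\alpha$ is admissible.

As the system is guessing, there are $\alpha<\gamma$ in $S$ with $a_\alpha\subseteq\gamma$ and $z_\gamma\rest a_\alpha=y_\alpha\rest a_\alpha$. By $(*)$, $x_{\nu(\gamma)}\in V_{\nu(\alpha)}$, a contradiction.
\end{proof}

Both of our guessing systems come from one recursion. A value for $z_\gamma(\beta)$ is proposed, and it is accepted if admissibility permits.

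\begin{definition}\label{rec}
\begin{enumerate}
\item A {\em gauge} assigns to all $\beta<\gamma<\kappa$ an ordinal $w(\beta,\gamma)<\theta$, so that for $\alpha<\gamma$ and $A\subseteq\alpha$: if $w(\cdot,\alpha)$ is bounded below $\theta$ on $A$, then so is $w(\cdot,\gamma)$. A set $A$ is {\em small} if for some (and then every larger) $\alpha<\kappa$ we have $A\subseteq\alpha$ and $w(\cdot,\alpha)$ is bounded below $\theta$ on $A$.
\item Given a gauge and {\em proposals} $o_\gamma:\gamma\to\theta$, define by induction on $\gamma$, and for fixed $\gamma$ by induction on $\beta<\gamma$,
\[z_\gamma(\beta)=\begin{cases}o_\gamma(\beta)&\mbox{if $z_\gamma$ agrees with $z_\beta$ on }F(\beta,o_\gamma(\beta)),\\ 0&\mbox{otherwise,}\end{cases}\]
\[\rho_\gamma(\beta)=\sup\big\{w(\beta',\gamma):\beta'\in\{\beta\}\cup F(\beta,z_\gamma(\beta))\big\}.\]
The proposal $o_\gamma$ may depend on $\langle(z_\alpha,\rho_\alpha):\alpha<\gamma\rangle$.
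\item A {\em pattern} is a finite partial function $p$ from $\kappa$ to $\theta$. Its {\em closure} is the relation
\[\bar p=p\cup\bigcup_{\alpha\in\Dom(p)}z_\alpha\rest F(\alpha,p(\alpha)).\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{accept}
\begin{enumerate}
\item The recursion yields a $(\kappa,\theta)$--system, and $\Dom(\bar p)$ is small for each pattern $p$.
\item Let $y$ be admissible, $p\subseteq y$ a pattern (so $\bar p\subseteq y$), and $A=\Dom(\bar p)\subseteq\gamma$. If, for some $\eps$, we have $z_\gamma=y$ on $A\cap\eps$ and $o_\gamma=y$ on $A\setminus\eps$, then $z_\gamma=y$ on $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $F(\beta,i)$ we have $w(\cdot,\beta)\le\rho_\beta<i$. So for $i<\theta$ this set is small, and $\rho_\gamma(\beta)<\theta$ for all $\gamma>\beta$. Finite sets and finite unions of small sets are small. Each $z_\gamma$ is admissible because $F(\beta,0)=\emptyset$.

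(2) First we show by induction on $\alpha$ that
\[\beta\in F(\alpha,i)\quad\Rightarrow\quad F(\beta,z_\alpha(\beta))\subseteq F(\alpha,i).\]
Let $\beta'\in F(\beta,z_\alpha(\beta))$. Then $z_\alpha(\beta')=z_\beta(\beta')$, so the induction hypothesis for $\beta$ gives $F(\beta',z_\alpha(\beta'))\subseteq F(\beta,z_\alpha(\beta))$. Hence $\rho_\alpha(\beta')\le\rho_\alpha(\beta)<i$.

It follows that $F(\beta,y(\beta))\subseteq A$ for all $\beta\in A$. Now let $\beta\in A\setminus\eps$, and assume inductively that $z_\gamma=y$ on $A\cap\beta$. On $F(\beta,o_\gamma(\beta))=F(\beta,y(\beta))$ we have $z_\gamma=y=z_\beta$. So the proposal is accepted, and $z_\gamma(\beta)=y(\beta)$.
\end{proof}

\section{On cofinality $\aleph_1$}

We quote Moore's oscillation theorem. It is the case $l=1$ of the main lemma of \cite[\S4]{Mo} (Lemma 4.1 in the arXiv version).

\begin{theorem}[Moore]\label{moore}
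There is ${\rm osc}:[\omega_1]^2\to\omega$ with the following property. Let $\cA\subseteq[\omega_1]^k$ be uncountable and pairwise disjoint, $S\subseteq\omega_1$ uncountable, and $N<\omega$. Then there are $a\in\cA$ and $\beta_0,\ldots,\beta_N\in S$ above $a$ such that ${\rm osc}(\alpha,\beta_m)={\rm osc}(\alpha,\beta_0)+m$ for all $\alpha\in a$ and $m\le N$.
\end{theorem}

The use of Kronecker's theorem in the next proof is also Moore's.

\begin{proposition}\label{col}
There is $c:[\omega_1]^2\to\omega$ such that for every uncountable family $\cA$ of pairwise disjoint nonempty finite subsets of $\omega_1$, every uncountable $S\subseteq\omega_1$ and every $n<\omega$, there are $a\in\cA$ and $\beta\in S$ above $a$ with $c(\alpha,\beta)=n$ for all $\alpha\in a$.
\end{proposition}

\begin{proof}
Take reals $r_\alpha$ $(\alpha<\omega_1)$ which together with $1$ are linearly independent over $\mathbb Q$, and pairwise disjoint nonempty open arcs $I_n$ in ${\mathbb T}={\mathbb R}/{\mathbb Z}$. For $\alpha<\beta$ let $c(\alpha,\beta)=n$ if ${\rm osc}(\alpha,\beta)\, r_\alpha\in I_n$ modulo $1$, and $0$ if there is no such $n$.

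Let $\cA,S,n$ be given. For $a\in\cA$ the points $\langle mr_\alpha:\alpha\in a\rangle$, $m<\omega$, are dense in ${\mathbb T}^a$. By compactness there is $N$ such that every point of ${\mathbb T}^a$ is moved into $(I_n)^a$ by adding one of them with $m\le N$. Shrink $\cA$ so that $|a|$ and $N$ are constant, and apply \ref{moore}.
\end{proof}

\begin{theorem}\label{omega1}
There is a guessing $(\omega_1,\omega)$--system.
\end{theorem}

\begin{proof}
Let each $w(\cdot,\gamma):\gamma\to\omega$ be one-to-one. This is a gauge whose small sets are the finite sets. Let $\{H_n:n<\omega\}$ be dense in the product space ${}^{\omega_1}\omega$. Apply \ref{rec} to the proposals
\[o_\gamma(\beta)=H_{c(\beta,\gamma)}(\beta).\]

Given $S,y_\alpha,a_\alpha$, let $p_\alpha=y_\alpha\rest a_\alpha$ and $A_\alpha=\Dom(\bar p_\alpha)$, a finite set containing $\alpha$. Shrinking $S$, we may assume that for some $r,\eps,n$:
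\begin{itemize}
\item the $A_\alpha$ form a $\Delta$--system with root $r$;
\item $\eps<\min(S)$, and $A_\alpha\cap\eps=r$ for all $\alpha\in S$;
\item $y_\alpha\rest A_\alpha\subseteq H_n$ for all $\alpha\in S$.
\end{itemize}
By \ref{col} there are $\alpha,\gamma\in S$ such that $A_\alpha\subseteq\gamma$ and $c(\beta,\gamma)=n$ for all $\beta\in A_\alpha\setminus r$. Thus $o_\gamma=y_\alpha$ on $A_\alpha\setminus\eps$. On $r$ we have $z_\gamma=y_\gamma=H_n=y_\alpha$. By \ref{accept}(2), $z_\gamma=y_\alpha$ on $A_\alpha\supseteq a_\alpha$.
\end{proof}

Together with \ref{reduction} this proves Theorem \ref{main} for $\mu=\aleph_0$.

\begin{conclusion}
\begin{enumerate}
\item If $\aleph_{\omega_1}\le 2^{\aleph_0}$, then some Boolean algebra satisfies $(\oplus_{\aleph_{\omega_1}})$.
\item Assume $2^{\aleph_0}=2^{\aleph_1}$ (as under ${\rm MA}_{\aleph_1}$), and let $\cf(\lambda)=\aleph_1<\lambda$. Then there is an example for $\lambda$ if and only if $\lambda<2^{\aleph_0}$. (The ``only if'' part is \cite{Sh:233}.)
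\end{enumerate}
\end{conclusion}

\section{On the other successor cofinalities}

Above $\omega_1$ the closure of a pattern may be infinite, and there may be $\kappa$ essentially different closures. So a colouring which is constant on finite sets no longer suffices. We arrange instead that the walk from $\gamma$ to $\beta$ names the pattern to be copied.

Walks on ordinals are due to Todorcevic \cite{To}. The idea of locating a place on a walk by alternating between two labellings comes from Shelah's colouring theorems; see \cite{Sh:572}.

\begin{hypothesis}
$\mu$ is uncountable, $\square_\mu$ holds, $\kappa=\mu^+$, and $\theta\le\mu$ is an infinite cardinal.
\end{hypothesis}

Take a $\square_\mu$--sequence. So for limit $\alpha<\kappa$ we have a club $C_\alpha\subseteq\alpha$ of order type $\le\mu$, and $C_\delta=C_\alpha\cap\delta$ for $\delta\in\acc(C_\alpha)$. For $i<2$ choose a stationary set $E_i$ of ordinals of cofinality $\aleph_i$ on which $\otp(C_\delta)$ has a constant value $\eta_i$. Whenever $\otp(C_\alpha)$ exceeds some $\eta_i$, take the largest such $\eta_i$ and delete the first $\eta_i+1$ elements of $C_\alpha$. The sequence remains coherent, and now $E=E_0\cup E_1$ is disjoint from every $\acc(C_\alpha)$. Put $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$.

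\begin{definition}
\begin{enumerate}
\item For $\beta\le\gamma<\kappa$ let $\gamma_0=\gamma$ and $\gamma_{l+1}=\min(C_{\gamma_l}\setminus\beta)$, until $\gamma_k=\beta$. Put $\Tr(\beta,\gamma)=\langle\gamma_l:l<k\rangle$. For a function $f$ on $\kappa$, $f[\Tr(\beta,\gamma)]$ is the set of its values on the entries.
\item $\gamma\go_\eps\delta$ means that $\eps<\delta\le\gamma$ and $C_\xi\cap[\eps,\delta)=\emptyset$ for every entry $\xi$ of $\Tr(\delta,\gamma)$.
\item Fix $h:\kappa\to\mu$ taking each value on a stationary subset of $E$. Let $h_0(\xi)=h(\xi)$ if $h(\xi)<\theta$, and $h_1(\xi)=h(\xi)$ if $h(\xi)<\omega_1$. In the other cases the value is $0$.
\item For $\beta<\gamma$ let $w(\beta,\gamma)=\max h_0[\Tr(\beta,\gamma)]$.
\end{enumerate}
\end{definition}

We use the following facts. The first is immediate, the second holds because $E$ avoids all $\acc(C_\alpha)$, and the third follows from the second by Fodor's lemma. The fourth is the pigeonhole principle.
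\begin{enumerate}
\item[(W1)] If $\gamma\go_\eps\delta$ and $\eps\le\beta\le\delta$, then $\Tr(\beta,\gamma)=\Tr(\delta,\gamma)\conc\Tr(\beta,\delta)$. The relation $\go_\eps$ is transitive. If $\gamma\go_\eps\delta$, then $\gamma\go_{\eps'}\delta$ for $\eps\le\eps'<\delta$, and $\gamma\go_\eps\tau\go_\eps\delta$ for each entry $\tau$ of $\Tr(\delta,\gamma)$.
\item[(W2)] If $\delta\in E$ and $\gamma\ge\delta$, then $\gamma\go_\eps\delta$ for all large enough $\eps<\delta$.
\item[(W3)] Let $\Gamma\subseteq\kappa$ be unbounded and $E'\subseteq E$ stationary. For all large enough $\eps<\kappa$ there are unboundedly many $\delta\in E'$ such that $\gamma\go_\eps\delta$ for some $\gamma\in\Gamma$ above $\delta$.
\item[(W4)] If $\nu,\delta$ are limit ordinals of different cofinalities, then each function from $\nu$ to $\delta$ is bounded on an unbounded subset of $\nu$.
\end{enumerate}

\begin{proposition}
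$w$ is a gauge.
\end{proposition}

\begin{proof}
Let $\delta\le\xi$ with $\delta$ limit. Let $\xi'$ be the first point of $\Tr(\delta,\xi)\conc\langle\delta\rangle$ with $\sup(C_{\xi'}\cap\delta)=\delta$. Then $C_{\xi'}\cap\delta=C_\delta$. So there is a finite sequence $s$ such that $\Tr(\beta,\xi)=s\conc\Tr(\beta,\min(C_\delta\setminus\beta))$ for all large enough $\beta<\delta$.

Now fix $\alpha<\gamma$. By induction on $\delta\le\alpha$ we find $j<\theta$ such that $w(\beta,\gamma)\le\max\{j,w(\beta,\alpha)\}$ for all $\beta<\delta$. The successor step is trivial. At a limit, the previous paragraph for $\xi=\alpha$ and $\xi=\gamma$ handles a final segment of $\delta$, and the induction hypothesis handles the rest.
\end{proof}

\begin{proposition}\label{d}
There is $d:[\omega_1]^{<\omega}\to\omega$ such that for every uncountable $\cU\subseteq[\omega_1]^{<\omega}$ there are a countable $\cU_0\subseteq\cU$ and $\zeta<\omega_1$ satisfying: if $\zeta\in v\in[\omega_1]^{<\omega}$ and $n<\omega$, then $d(u\cup v)=n$ for some $u\in\cU_0$.
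\end{proposition}

\begin{proof}
Let $c$ be as in \ref{col} and let $\pi_\beta:\beta\to\omega$ be one-to-one. If $|u|\ge2$, put $d(u)=c(\xi,\beta)$, where $\beta=\max(u)$ and $\xi\in u\cap\beta$ maximizes $\pi_\beta$. Otherwise put $d(u)=0$.

We may assume that $\cU$ is a $\Delta$--system with root $r\notin\cU$. Divide the sets $u\setminus r$ into uncountable families $\cA_k$, $k<\omega$. For all $k,n$ there is $\zeta(k,n)<\omega_1$ such that for each $\beta\ge\zeta(k,n)$, the function $c(\cdot,\beta)$ is constantly $n$ on some $a\in\cA_k$ included in $\zeta(k,n)$.

[Otherwise choose, for $i<\omega_1$, a set $a_i\in\cA_k$ above all earlier $\beta_{i'}$, an ordinal $\zeta_i$ above $a_i$, and $\beta_i\ge\zeta_i$ witnessing that $\zeta_i$ fails. If $\beta_{i'}$ is above $a_i$, then $a_i\subseteq\zeta_{i'}$. So the $a_i$ and the $\beta_i$ contradict \ref{col}.]

Let $\zeta$ be above $r$ and all $\zeta(k,n)$, and let $\cU_0=\{u\in\cU:u\subseteq\zeta\}$. Given $v,n$, put $\beta=\max(v)$. For infinitely many $u\in\cU_0$ the function $c(\cdot,\beta)$ is constantly $n$ on $u\setminus r$. For all but finitely many of them, $\pi_\beta$ is larger on $u\setminus r$ than on $(r\cup v)\cap\beta$, and then $d(u\cup v)=n$.
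\end{proof}

\begin{definition}\label{decode}
Fix $e:\mu\times\mu\to\mu$ such that $e(\nu,\cdot)$ maps $|\nu|$ onto $\nu$ for $\omega\le\nu<\mu$. For $u\subseteq\mu$ let ${\rm cl}(u)$ be the closure of $u\cup\omega$ under $e$. Let $\langle(m_n,t_n):n<\omega\rangle$ list all pairs $(m,t)$, where $t$ is a term in $m$ variables built from $e$ and constants for the natural numbers.

Suppose $\beta<\gamma$ and $\Tr(\beta,\gamma)=\langle\gamma_l:l<k\rangle$. Let $i$ be least with $h_0(\gamma_i)=w(\beta,\gamma)$, and let $n=d(\{h_1(\gamma_l):l<i\})$. If $i+m_n<k$, put
\[D(\beta,\gamma)=\big(\gamma_{i+m_n},\ t_n(h(\gamma_i),\ldots,h(\gamma_{i+m_n-1}))\big)\in\kappa\times\mu .\]
Otherwise $D(\beta,\gamma)$ is undefined.
\end{definition}

\begin{proposition}\label{name}
For every unbounded $S\subseteq\kappa$ there is $\eps<\kappa$ such that unboundedly many $\delta<\kappa$ satisfy the following. For all $g<\mu$ and $j<\theta$ there is $\gamma\in S\setminus\delta$ with
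\[D(\beta,\gamma)=(\delta,g)\quad\mbox{whenever }\eps\le\beta<\delta\mbox{ and }w(\beta,\delta)\le j.\]
\end{proposition}

\begin{proof}
Call $\tau$ {\em $\eps$--ready} if for every $n<\omega$ there is $\gamma\in S$ such that $\gamma\go_\eps\tau$, all members of $h_0[\Tr(\tau,\gamma)]$ are $<h_0(\tau)$, and $d(h_1[\Tr(\tau,\gamma)])=n$.

For an ordinal $\nu\in[\omega,\mu]$, call $\delta$ {\em $(\eps,\nu)$--good} if for all $g<\nu$ and $j<\theta$ there is an $\eps$--ready $\tau$ such that
\[\tau\go_\eps\delta,\qquad h_0(\tau)\ge\max\big(\{j\}\cup h_0[\Tr(\delta,\tau)]\big),\qquad g\in{\rm cl}(h[\Tr(\delta,\tau)]).\]
Goodness persists when $\nu$ is decreased, or $\eps$ is increased below $\delta$. Let $P(\nu)$ say that, for some $\eps$, unboundedly many $\delta$ are $(\eps,\nu)$--good.

It suffices to prove $P(\mu)$. Indeed, let $\delta$ be $(\eps,\mu)$--good, and take $\tau$ for $g,j$. Choose $n$ such that $m_n$ is the length of $\Tr(\delta,\tau)$ and $t_n$ computes $g$ from the values of $h$ along it. Take $\gamma$ witnessing readiness for $n$. For $\beta$ as in the statement,
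\[\Tr(\beta,\gamma)=\Tr(\tau,\gamma)\conc\Tr(\delta,\tau)\conc\Tr(\beta,\delta),\]
and $h_0$ first attains its maximum on this sequence at $\tau$. So $D(\beta,\gamma)=(\delta,g)$.

\begin{claim}
$P(\omega)$ holds.
\end{claim}

\begin{proof}[Proof of the Claim]
The demand on $g$ is vacuous here. By (W3), and as $\kappa>\omega_1$, there is $\eps_0$ such that for each $\xi<\omega_1$ there are unboundedly many $\delta'$ with $h(\delta')=\xi$ and $\gamma\go_{\eps_0}\delta'$ for some $\gamma\in S$.

Let $\delta_1\in E_1$ be above $\eps_0$. For each $\xi<\omega_1$ pick such a $\delta'>\delta_1$, with a witness $\gamma^\xi\in S$. By (W1) and (W2), $\gamma^\xi\go_\eps\delta_1$ for all large enough $\eps<\delta_1$, and $\xi$ belongs to $u_\xi=h_1[\Tr(\delta_1,\gamma^\xi)]$. There is an uncountable $I\subseteq\omega_1$ such that $\bigcup_{\xi\in I_0}h_0[\Tr(\delta_1,\gamma^\xi)]$ is bounded in $\theta$ for every countable $I_0\subseteq I$. (If $\cf(\theta)=\aleph_0$, use the pigeonhole principle; otherwise take $I=\omega_1$.)

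Apply \ref{d} to the uncountable family $\{u_\xi:\xi\in I\}$. Since $\cf(\delta_1)=\aleph_1$, we get $\eps<\delta_1$, $\zeta<\omega_1$ and $j^*<\theta$ such that:
\begin{enumerate}
\item[$(\dagger)$] if $\zeta\in v\in[\omega_1]^{<\omega}$ and $n<\omega$, then for some $\gamma\in S$ we have $\gamma\go_\eps\delta_1$, $h_0[\Tr(\delta_1,\gamma)]\subseteq j^*$ and $d(h_1[\Tr(\delta_1,\gamma)]\cup v)=n$.
\end{enumerate}
By Fodor's lemma one triple $\eps,\zeta,j^*$ works for an unbounded set $\Gamma_1$ of ordinals $\delta_1$. Use (W3) and $\theta<\kappa$, increasing $\eps,j^*$ and discarding an initial segment of $\Gamma_1$, to obtain:
\begin{itemize}
\item an unbounded $\Gamma_2$ such that each $\delta_2\in\Gamma_2$ has $h(\delta_2)=\zeta$, $h_0(\delta_2)<j^*$, and $\delta_1\go_\eps\delta_2$ for some $\delta_1\in\Gamma_1$ with $h_0[\Tr(\delta_2,\delta_1)]\subseteq j^*$;
\item then, for each $j<\theta$, an unbounded $\Gamma_3^j$ such that each $\delta_3\in\Gamma^j_3$ has $h(\delta_3)=j$, and $\delta_2\go_\eps\delta_3$ for some $\delta_2\in\Gamma_2$ above $\delta_3$.
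\end{itemize}

Let $\delta\in E$ be above $\eps$ with $\cf(\delta)\ne\cf(\theta)$; there are stationarily many such $\delta$. By (W2) and (W4) there is $\eps'\in[\eps,\delta)$ such that for unboundedly many $j\in[j^*,\theta)$, some $\delta_3\in\Gamma^j_3$ above $\delta$ satisfies $\delta_3\go_{\eps'}\delta$. For such $j,\delta_3$ and the corresponding $\delta_2,\delta_1$ we have
\[\delta_1\go_{\eps'}\delta_2\go_{\eps'}\delta_3\go_{\eps'}\delta .\]
Let $\tau$ be the first entry of $\Tr(\delta,\delta_1)$ at which $h_0$ is maximal. Then $h_0(\tau)\ge j\ge j^*$, so $\tau$ comes after $\delta_2$. Hence $\zeta\in v=h_1[\Tr(\tau,\delta_1)]$. By (W1), $\delta_1\go_{\eps'}\tau\go_{\eps'}\delta$, and $(\dagger)$ for this $v$ shows that $\tau$ is $\eps'$--ready. Thus $\delta$ is $(\eps',\omega)$--good. Fodor's lemma finishes the proof.
\end{proof}

We now prove $P(\nu)$ by induction on $\nu\le\mu$. Suppose that $\delta$ is $(\eps,\nu')$--good, $\delta'<\delta$ and $\delta\go_\eps\delta'$. Taking $j$ above $h_0[\Tr(\delta',\delta)]$, we see that
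\begin{enumerate}
\item[(a)] $\delta'$ is $(\eps,\nu')$--good;
\item[(b)] if $|h(\delta)|=\nu'$, then $\delta'$ is even $(\eps,h(\delta))$--good.
\end{enumerate}
For (b), note that $\delta$ is an entry of $\Tr(\delta',\tau)$, and each $g<h(\delta)$ is $e(h(\delta),g')$ for some $g'<\nu'$.

Let $\nu$ not be a cardinal. By $P(|\nu|)$, (W3) and (a), for some $\eps$ there are unboundedly many $(\eps,|\nu|)$--good $\delta$ with $h(\delta)=\nu$. Then (W3) and (b) give $P(\nu)$.

Let $\nu$ be an uncountable cardinal. As $\nu<\kappa$, one $\eps$ witnesses $P(\nu')$ for all $\nu'\in[\omega,\nu)$. Let $\delta\in E$ be above $\eps$ with $\cf(\delta)\ne\cf(\nu)$. By (W2) and (a), for each such $\nu'$ the ordinal $\delta$ is $(\eps',\nu')$--good for some $\eps'<\delta$. By (W4) one $\eps'$ works for unboundedly many $\nu'$, so $\delta$ is $(\eps',\nu)$--good. Fodor's lemma gives $P(\nu)$.
\end{proof}

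\begin{theorem}\label{square}
There is a guessing $(\kappa,\theta)$--system.
\end{theorem}

\begin{proof}
For $\delta<\kappa$ let $\langle p(\delta,g):g<\mu\rangle$ list the patterns with domain included in $\delta$. Suppose that $D(\beta,\gamma)=(\delta,g)$, and that for $p=p(\delta,g)$ the closure $\bar p$ is a function defined at $\beta$. Then we put $o_\gamma(\beta)=\bar p(\beta)$. In all other cases $o_\gamma(\beta)=0$. As $\delta\le\gamma$, this refers only to the system below $\gamma$. So \ref{rec} yields a system.

\begin{claim}\label{thin}
For each $\eps<\kappa$ there are at most $\mu$ functions $z_\gamma\rest\eps$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $N\prec({\mathcal H}(\kappa^{++}),\in)$ have size $\mu$, include $\mu\cup(\eps+1)$, and contain the system and all objects used to define it. By coherence, each $C_\xi\cap\eps$ is the union of a finite set and some $C_\delta$ with $\delta\le\eps$, so it belongs to $N$. We show by induction on $\gamma$ that $z_\gamma\rest\eps$ and $\rho_\gamma\rest\eps$ belong to $N$. This is clear for $\gamma\le\eps$.

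Let $\gamma>\eps$, and let $\gamma=\gamma_0>\ldots>\gamma_k=\eps$ be the walk to $\eps$. For $\beta<\eps$ let $l$ be least with $C_{\gamma_l}\cap[\beta,\eps)\neq\emptyset$, and let $\beta^*$ be the least element of this set. Then
\[\Tr(\beta,\gamma)=\langle\gamma_0,\ldots,\gamma_l\rangle\conc\Tr(\beta,\beta^*).\]
The map $\beta\mapsto(l,\beta^*)$ and the sequence $\langle h(\gamma_0),\ldots,h(\gamma_k)\rangle$ are in $N$. Hence so are $w(\cdot,\gamma)\rest\eps$, the set of $\beta<\eps$ for which $D(\beta,\gamma)=(\delta,g)$ is defined, and the map sending such $\beta$ to $(i,n,g)$, in the notation of \ref{decode}.

If $i+m_n>l$, then $\delta$ is read off from $\Tr(\beta,\beta^*)$. So the restriction of $o_\gamma$ to these $\beta$ is in $N$. If $i+m_n\le l$, then $n$ and $(\delta,g)$ are determined by $i\le k$. So only finitely many patterns $p$ occur in this case. Their domains are included in $\gamma$, so $\bar p\cap(\eps\times\theta)\in N$ by the induction hypothesis. Altogether $o_\gamma\rest\eps\in N$.

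Finally, $z_\gamma\rest\eps$ and $\rho_\gamma\rest\eps$ are definable from $o_\gamma\rest\eps$, $w(\cdot,\gamma)\rest\eps$ and the system below $\eps$.
\end{proof}

Let $S,y_\alpha,a_\alpha$ be given. Put $p_\alpha=y_\alpha\rest a_\alpha$ and $A_\alpha=\Dom(\bar p_\alpha)$. This set is small, so there is $\alpha'$ above it such that $w(\cdot,\alpha')$ is bounded on it. Shrinking $S$, we may assume that one bound $j_0<\theta$ works for all $\alpha\in S$.

For each $\xi\in E$ with $h(\xi)=j_0+1$ pick $\alpha(\xi)\in S$ above $\xi$. By (W1) and (W2), $w(\beta,\alpha(\xi)')>j_0$ for all large enough $\beta<\xi$. So $A_{\alpha(\xi)}\cap\xi$ is bounded in $\xi$. By Fodor's lemma and \ref{thin} there are $\eps^*$ and a stationary set of such $\xi>\eps^*$ on which
\[A_{\alpha(\xi)}\cap\xi\subseteq\eps^*\quad\mbox{and}\quad z_{\alpha(\xi)}\rest\eps^*\mbox{ is constant.}\]
Let $S'$ consist of the corresponding $\alpha(\xi)$, and let $\eps$ be given by \ref{name} for $S'$.

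Choose $\alpha=\alpha(\xi)\in S'$ with $\xi\ge\eps$, so that $A_\alpha\setminus\eps^*\subseteq[\eps,\kappa)$. Choose $\delta>\alpha'$ as in \ref{name}, then $j<\theta$ bounding $w(\cdot,\delta)$ on $A_\alpha$, and $g$ with $p(\delta,g)=p_\alpha$. We obtain $\gamma\in S'\setminus\delta$ such that $D(\beta,\gamma)=(\delta,g)$ for all $\beta\in A_\alpha\setminus\eps^*$. So $o_\gamma=y_\alpha$ on $A_\alpha\setminus\eps^*$. On $\eps^*$ we have $z_\gamma=z_\alpha=y_\alpha$. By \ref{accept}(2), $z_\gamma=y_\alpha$ on $A_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for uncountable $\mu$]
Let $\theta\le\mu$ be least with $2^\theta\ge\lambda$. Since $\theta<\cf(\lambda)$, we have $2^{<\theta}<\lambda$. Apply \ref{square} and \ref{reduction}.
\end{proof}

By Jensen's work \cite{Je}, $\square_\mu$ holds unless $\mu^+$ is Mahlo in $L$. Hence:

\begin{conclusion}
Assume that no cardinal is Mahlo in $L$. If $\lambda\le2^{<\cf(\lambda)}$ is singular and $\cf(\lambda)$ is a successor cardinal, then some Boolean algebra satisfies $(\oplus_\lambda)$. In particular, $2^\mu\ge\aleph_{\mu^+}$ gives an example for $\aleph_{\mu^+}$, for every infinite $\mu$. (In \cite[4.4(1)]{Sh:641} this is obtained, in ZFC, for strong limit singular $\mu$.)
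\end{conclusion}

\section{On the cardinal arithmetic assumption}

Theorem \ref{main} assumes $\lambda\le2^{<\cf(\lambda)}$, while \cite{Sh:233} excludes examples when $2^{\cf(\lambda)}<\lambda$. We show that neither bound is the exact dividing line in general.

Give ${}^{\omega_1}2$ the topology generated by countable initial segments. Call a subset {\em Luzin} if all its nowhere dense subsets have size $\le\aleph_1$. The connection between category and attainment goes back to \cite{Ro,KuRo}.

\begin{theorem}\label{CH}
Assume CH, $\cf(\lambda)=\aleph_1<\lambda$, and that there is a Luzin set $\Lambda\subseteq{}^{\omega_1}2$ of size $\lambda$. Then some Boolean algebra satisfies $|\bB|=s^+(\bB)=\hd^+(\bB)=\lambda$.
\end{theorem}

\begin{proof}
Let $T\subseteq{}^{\omega_1}2$ be the set of eventually zero sequences. By CH we may assume that $\Lambda\cap T=\emptyset$ and that no two members of $\Lambda$ are eventually equal. Partition $\Lambda$ into sets $\Lambda_\gamma$ $(\omega\le\gamma<\omega_1)$ of size $<\lambda$. Let $\{f_k:k<\omega\}$ be dense in ${}^{\omega_1}2$ for the {\em product} topology.

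We first build a version of the Kunen line \cite{JKR}. Identify $\omega_1$ with a set of reals in which $\omega$ is dense. List the countable subsets of $\omega_1$ as $\langle Q_\xi:\xi<\omega_1\rangle$ with $Q_0=\omega$. By induction we refine the real topology to one with a base of compact open sets, in which all initial segments are open. The points of $\omega$ are isolated.

At stage $\gamma\ge\omega$ choose distinct $\alpha_n<\gamma$ converging to $\gamma$ as reals, and colours $k_n<\omega$, as follows. For each $k$, and each $\xi<\gamma$ such that $Q_\xi\subseteq\gamma$ has $\gamma$ in its real closure, there are infinitely many $n$ with $\alpha_n\in Q_\xi$ and $k_n=k$. Choose pairwise disjoint compact open sets $W_{\gamma,n}\subseteq\gamma$ of real diameter $<2^{-n}$ with $\alpha_n\in W_{\gamma,n}$. The sets $\{\gamma\}\cup\bigcup_{n\ge m}W_{\gamma,n}$ form a base at $\gamma$; let $N_\gamma$ be the one with $m=0$. We say that $W_{\gamma,n}$ has colour $k_n$. Define $k_\gamma:N_\gamma\to\omega$ to be this colour on $W_{\gamma,n}$, and $0$ at $\gamma$.

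For $s:[\gamma,\eta)\to2$, where $\omega\le\gamma<\eta\le\omega_1$, let $[s]=\{t\in T:s\subseteq t\}$. Let $b(s)$ be the set of $(\alpha,t)\in N_\gamma\times(T\setminus[s])$ such that $f_{k_\gamma(\alpha)}$ agrees with $s$ at the first place in $[\gamma,\eta)$ where $t$ differs from $s$.

Let $\bA$ be the algebra of subsets of $\omega_1\times T$ generated by the sets $W\times T$ for compact open $W$, and by the sets $N_\gamma\times[s]$ and $b(s)$ for countable $s$ as above. So $|\bA|=\aleph_1$. Let $\bB$ be generated by $\bA$ and the sets
\[b_r=b(r\rest[\gamma,\omega_1))\qquad(r\in\Lambda_\gamma,\ \omega\le\gamma<\omega_1).\]

Each family $\{b_r:r\in\Lambda_\gamma\}$ is ideal independent. Indeed, let $r,r_1,\ldots,r_m\in\Lambda_\gamma$ be distinct. Let $\Delta_i$ be the first place $\ge\gamma$ where $r_i$ differs from $r$, and let $\eta\ge\gamma$ be above all $\Delta_i$. Take $f_k$ agreeing with $r$ at $\eta$ and at each $\Delta_i$. Take $\alpha$ with $k_\gamma(\alpha)=k$, and $t\in T$ whose first difference from $r$ in $[\gamma,\omega_1)$ is at $\eta$. Then $(\alpha,t)\in b_r\setminus\bigcup_i b_{r_i}$. So $|\bB|=s(\bB)=\lambda$, and it remains to prove $\hd^+(\bB)\le\lambda$.

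Let $X_\alpha$ be the set of ultrafilters of $\bB$ containing $W\times T$ for all compact open $W\ni\alpha$. These sets cover the Stone space except for one point. Say that an ultrafilter $q$ is {\em at} $r\in\Lambda_\gamma$ if $N_\gamma\times[r\rest[\gamma,\eta)]\in q$ for all $\eta\in(\gamma,\omega_1)$. Each $q$ is at no more than one $r$. For $s=r\rest[\gamma,\eta)$ we have $b_r\setminus(N_\gamma\times[s])=b(s)$. So if $q$ is not at $r$, some member of $q\cap\bA$ is included in $b_r$ or disjoint from it. Consequently:
\begin{enumerate}
\item[$(*)$] if $q$ is at no $r$, it is generated by $q\cap\bA$; if $q$ is at $r$, it is generated by $q\cap\bA$ together with $b_r$ or $-b_r$.
\end{enumerate}

\begin{claim}\label{c1}
Let $\chi_\alpha=\aleph_1+|\bigcup_{\gamma\le\alpha}\Lambda_\gamma|$. Then $X_\alpha$ has no left separated sequence of length $\chi_\alpha^+$.
\end{claim}

\begin{proof}[Proof of the Claim]
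Otherwise, by $(*)$, there is a subsequence $\langle q_\nu:\nu<\omega_2\rangle$ whose terms are at distinct $r_\nu\in\Lambda_\gamma$, for one $\gamma>\alpha$. We may assume that, for one $a\in\bA$, the separating neighbourhoods are all of the form $a\cap b_{r_\nu}$ or all of the form $a\setminus b_{r_\nu}$. The point $\alpha$ lies in some $W_{\gamma,n}$, say of colour $k$. For $\nu'<\nu$ we have $b_{r_\nu}\in q_{\nu'}$ exactly when $f_k$ agrees with $r_\nu$ at the first place $\ge\gamma$ where $r_\nu$ and $r_{\nu'}$ differ. The truth value does not depend on $\nu',\nu$. So the sequence of the $(r_\nu+f_k)\rest[\gamma,\omega_1)$, with addition modulo $2$, is lexicographically monotone of length $\omega_2$. This is impossible.
\end{proof}

\begin{claim}\label{c2}
Let $G\subseteq X_\alpha$ be left separated of size $\aleph_2$. There is $\zeta<\omega_1$ such that, whenever $\zeta\le\gamma<\eta<\omega_1$, $s:[\gamma,\eta)\to2$ and $W\ni\alpha$ is compact open, some $q\in G$ has a member included in $W\times[s]$.
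\end{claim}

\begin{proof}[Proof of the Claim]
By $(*)$, the points of $G$ are at $\aleph_2$ different members of some $\Lambda_{\gamma'}$. These members are dense above some countable sequence $s_0$. Take $\zeta$ above $\gamma'$ and the length of $s_0$. Given $s$, one of these members extends $s$, and any $q\in G$ at it is as required.
\end{proof}

\begin{claim}\label{c3}
If $\gamma\ge\omega$ and $b\in q\in X_\gamma$, then there are $k$ and a countable $s:[\gamma,\eta)\to2$ such that $W_{\gamma,n}\times[s]\subseteq b$ for all but finitely many $W_{\gamma,n}$ of colour $k$.
\end{claim}

\begin{proof}[Proof of the Claim]
Consider the sections $\{t:(\alpha,t)\in u\}$ of a generator $u$, for $\alpha$ near $\gamma$. For $u=W\times T$ they are constantly $T$ or constantly empty. Otherwise $u$ is defined from a sequence whose domain starts at some $\gamma'$. The sections are empty if $\gamma'<\gamma$, constant if $\gamma'>\gamma$, and determined by $k_\gamma(\alpha)$ if $\gamma'=\gamma$. In all cases they are clopen in $T$ (as $\Lambda\cap T=\emptyset$), and membership in them does not depend on $t\rest\gamma$.

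So on some compact open neighbourhood $W\subseteq N_\gamma$ of $\gamma$, the sections of $b$ have the last two properties and are determined by $k_\gamma(\alpha)$. Pick $(\alpha,t)\in b\cap(W\times T)$. Let $k=k_\gamma(\alpha)$, and let $s=t\rest[\gamma,\eta)$ for a large enough $\eta$.
\end{proof}

Suppose that $\langle q_\nu:\nu<\lambda\rangle$ is left separated. By \ref{c1}, for each $\nu_0<\lambda$ the set
\[S(\nu_0)=\{\alpha: q_\nu\in X_\alpha\mbox{ for at least $\aleph_2$ ordinals }\nu\ge\nu_0\}\]
is uncountable. Let $Q=Q_\xi$ be a countable subset of $S(0)$ which is dense in it for the real topology. For $\alpha\in Q$ let $G_\alpha$ consist of the first $\omega_2$ terms lying in $X_\alpha$, and let $\zeta_\alpha$ be given by \ref{c2}. Since $\cf(\lambda)=\aleph_1$, the indices of all these terms are below some $\nu_0<\lambda$.

Take $\gamma\in S(\nu_0)$ above $\omega$, $\xi$, $Q$ and all $\zeta_\alpha$, and take $q_\nu\in X_\gamma$ with $\nu\ge\nu_0$. Let $b\in q_\nu$. By \ref{c3} and the choice of the colours, $b$ includes a set $W_{\gamma,n}\times[s]$ such that $W_{\gamma,n}$ contains some $\alpha\in Q$. By \ref{c2}, $b$ belongs to a member of $G_\alpha$. So every neighbourhood of $q_\nu$ contains an earlier term, a contradiction.
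\end{proof}

The next proof begins like that of \cite[\S1]{RoSh:651}, with Hajnal's free set theorem \cite{Ha}: if $\chi<\lambda$, a set mapping on $\lambda$ with values of size $<\chi$ has a free set of size $\lambda$.

\begin{theorem}\label{meas}
Let $\lambda$ be singular, and let $\kappa=\cf(\lambda)>\aleph_0$ carry a normal ultrafilter $\cU$ with a base of size $\sigma<\lambda$. Then there is no example for $\lambda$.
\end{theorem}

\begin{proof}
Suppose $s^+(\bB)=\lambda$. Let $\langle\chi_i:i<\kappa\rangle$ be increasing regular cardinals above $\sigma+\kappa$ with limit $\lambda$. Let $Y_i$ be a discrete set of size $\chi_i$ in the Stone space. We work in the subspace $Y=\bigcup_iY_i$.

Fix $\alpha<\kappa$. Fewer than $\lambda$ points of $Y$ have a neighbourhood of size $<\chi_\alpha$, since otherwise Hajnal's theorem gives a discrete set of size $\lambda$. So some $Y_i$ contains $\kappa$ points with no such neighbourhood. Clopen sets isolating these points in $Y_i$ have pairwise differences of size $\ge\chi_\alpha$. A given set differs by fewer than $\chi_\alpha$ points from at most one of them. Hence we can choose inductively clopen sets $v_\alpha\subseteq Y$ with $|v_\alpha\triangle v_\beta|\ge\chi_\alpha$ for $\beta<\alpha<\kappa$.

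Let $V=\{x\in Y:\{\alpha:x\in v_\alpha\}\in\cU\}$. For each $i$, at most one $\alpha\ge i$ satisfies $|v_\alpha\triangle V|<\chi_i$. Passing to complements if necessary, we may therefore assume that $|v_\alpha\setminus V|$ tends to $\lambda$ along some $H\in\cU$.

To each $x\in v_\alpha\setminus V$ assign an $i$ with $x\in Y_i$, the set $\{\beta<\alpha:x\in v_\beta\}$, and a member of the base included in $\{\gamma:x\notin v_\gamma\}$. There are at most $\sigma+\kappa$ possible values. So we can choose sets $G_\alpha\subseteq v_\alpha\setminus V$, with sizes tending to $\lambda$ along $H$, on each of which the assignment is constant.

By normality and Rowbottom's theorem we may shrink $H$ so that $G_\beta\cap v_\alpha=\emptyset$ for all $\beta<\alpha$ in $H$, and so that either $G_\alpha\subseteq v_\beta$ for all such pairs or $G_\alpha\cap v_\beta=\emptyset$ for all such pairs. Let $\alpha^+$ be the successor of $\alpha$ in $H$. In both cases $v_\alpha\setminus v_{\alpha^+}$ includes $G_\alpha$ and misses every other $G_\beta$, $\beta\in H$. So $\bigcup_{\alpha\in H}G_\alpha$ is discrete of size $\lambda$, a contradiction.
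\end{proof}

\begin{conclusion}\label{both}
\begin{enumerate}
\item It is consistent that there is an example for $\aleph_{\omega_1}$ while CH holds and $2^\mu<\aleph_{\mu^+}$ for every infinite $\mu$.
\item Relative to a supercompact cardinal, it is consistent that there is no example for some singular $\lambda<2^{\cf(\lambda)}$ of uncountable cofinality.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) Over a model of GCH add $\aleph_{\omega_1}$ Cohen subsets of $\omega_1$ with countable conditions. Then CH holds and $2^\mu=\mu^++\aleph_{\omega_1+1}$ for uncountable $\mu$. By the $\aleph_2$--chain condition, each closed nowhere dense set is coded in the extension by $\aleph_1$ of the generic sequences, and the others avoid it. So the generic sequences form a Luzin set, and \ref{CH} applies.

(2) From a supercompact $\kappa$ one can force that $2^\kappa$ is as large as desired while some normal ultrafilter on $\kappa$ has a base of size $\kappa^+$. This is due to Garti and Shelah, using a construction of D\v zamonja and Shelah; a proof is given in \cite{BT}. Apply \ref{meas} to $\lambda=\kappa^{+\kappa}$.
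\end{proof}

\begin{discussion}
\begin{enumerate}
\item In \cite[4.3(2), 4.5(1)]{Sh:641} it is stated, with a reference to \cite{Sh:233}, that an example requires $\lambda<2^\mu$ for some $\mu<\cf(\lambda)$, and that there is none if $2^\mu<\aleph_{\mu^+}$ for all $\mu$. The theorem of \cite{Sh:233}, as presented in \cite{RoSh:651}, has the exponent $\cf(\lambda)$. By \ref{both}(1) the two stronger statements are not provable.
\item Theorem \ref{main} does not cover $\hd$, so within its own range \cite[4.2]{Sh:641} gives more. In fact the points $z_\alpha\conc\langle q,0,0,\ldots\rangle$ in the proof of \ref{reduction} yield a left separated sequence of length $\lambda$.
\item We have not removed $\square_\mu$ for uncountable $\mu$, and \S3 does not treat weakly inaccessible cofinalities.
\end{enumerate}
\end{discussion}

\begin{problem}
Is there, in ZFC, an example for every singular $\lambda\le 2^{<\cf(\lambda)}$? Can one add $\hd^+(\bB)=\lambda$ to Theorem \ref{main}?
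\end{problem}

\end{document}
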